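\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\KK}{\mathbb K}
\newcommand{\zd}{\mathbb Z^d}
\newcommand{\rd}{R_d}
\newcommand{\aM}{\alpha_M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\A}{\mathsf A}
\newcommand{\N}{\mathsf N}
\newcommand{\Nn}{\mathsf N^{\mathsf n}}
\newcommand{\V}{\mathsf V}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\dist}{\operatorname{dist}}
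\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Expansive convex sets for algebraic $\mathbb Z^d$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Einsiedler, Lind, Miles, and Ward determined the half-spaces and linear subspaces along which an algebraic $\zd$-action is expansive. We extend their characterization to all convex subsets of $\RR^d$, and their reduction to associated prime ideals to all subsets.

One might expect a convex set to be expansive for an expansive action exactly when it lies in no translate of a nonexpansive half-space. We prove this for cones, for semialgebraic sets, for finite-dimensional groups, and for $d\le2$. We show that it is false for every $d\ge3$, and that the failure occurs precisely at a logarithmic scale.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An expansive action separates any two points by a definite amount at some time, and it is natural to ask which sets of times are already enough. Following Boyle and Lind \cite{BL}, a $\zd$-action on a compact metric space is \emph{expansive along} $F\subset\RR^d$ if there are $t,\eps>0$ such that two points must coincide whenever their orbits are $\eps$-close at all lattice points within distance $t$ of $F$.

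For actions by automorphisms of compact abelian groups, Einsiedler, Lind, Miles, and Ward found the expansive half-spaces \cite[Theorem 4.9]{ELMW}, and from these the expansive subspaces \cite[Theorem 8.4]{ELMW}. There are two obstructions. The dual module may fail to be Noetherian in the normal direction, or the normal ray may meet the amoeba of an associated variety. Einsiedler, Kapranov, and Lind \cite{EKL}, building on Bieri and Groves \cite{BG}, combined the two into one adelic amoeba. Other later work has varied the acting group: see \cite{Mi,CL} for expansiveness of the whole action, and \cite{DMP,BDP} for nonexpansive horoballs. We know of no criterion for expansiveness along a set with curved boundary. Here we give one for every convex set.

There is an obvious necessary condition, which we call the \emph{half-space test}: $F$ must lie in no translate of a nonexpansive half-space. Our main result, Theorem \ref{thm:main}, says that a convex set is expansive if and only if two conditions hold for each associated prime. The set must lie in no translate of a non-Noetherian half-space, and the linear recurrences given by the prime must have no nonzero complex solution that is bounded on a sufficiently thick neighborhood of the set.

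We then determine how far this is from the half-space test, for an expansive action. The two agree if $F$ is a cone or is semialgebraic, if the compact group is finite-dimensional, or if $d\le2$ (Theorem \ref{thm:tame}). They do not agree in general. To measure the difference, assume that $0\in F$, and let $\lambda_F(r)$ be the largest number such that, for each $v$ in the amoeba, the supremum of $v\cdot y$ over $y\in F$ with $\|y\|\le r$ is at least $\lambda_F(r)$. A convex set that passes the test is expansive as soon as
\[
   \limsup_{r\to\infty}\lambda_F(r)/\log r>d
\]
(Theorem \ref{thm:log}). On the other hand, for each $d\ge3$ there is a nonexpansive convex set that passes the test and has $\lambda_F(r)\ge\frac{d-2}2\log r-O(1)$ (Proposition \ref{prop:counter}). So $\log r$ is the correct order of growth. We have not found the best constant, which lies between $(d-2)/2$ and $d$.

Several of our ideas have earlier relatives. For differential equations with constant coefficients, convex sets are the setting of Ehrenpreis' fundamental principle \cite{Eh} and of H\"ormander's form of Holmgren's theorem \cite[Theorem 8.6.8]{Ho}. Cones that determine the solutions of difference equations over a field are studied in systems theory \cite{Va,MP}. Our Theorem \ref{thm:helly} is related to Salo's extension theorem for convex patterns in extremally permutive subshifts \cite{Sa}, and to sparse ideal membership bounds such as \cite{Wu}. Its proof imitates the classical gluing of Cousin and Cartan over boxes. Lifting small points to bounded real solutions is the standard approach to expansiveness \cite{Sch,CL}.

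Section \ref{sec:prelim} fixes notation, and Section \ref{sec:primes} reduces the problem to prime ideals for arbitrary sets. The characterization is proved in Section \ref{sec:char}. Section \ref{sec:examples} contains examples, including the failure of the half-space test. In Section \ref{sec:variety} we obtain the logarithmic criterion from the Ohsawa--Takegoshi theorem, and in Section \ref{sec:tame} we treat the cases where the test is exact.

\section{Expansive sets for algebraic actions}\label{sec:prelim}

Let $\rd=\ZZ[u_1^{\pm1},\dots,u_d^{\pm1}]$ and $\TT=\RR/\ZZ$. Every algebraic $\zd$-action has the form $\aM$ for an $\rd$-module $M$, acting on $X_M=\operatorname{Hom}(M,\TT)$ by $(\aM^nx)(m)=x(u^nm)$. If $M$ is not Noetherian then no set is expansive \cite[Theorem 3.1]{ELMW}, so all modules below are Noetherian. We write $\asc(M)$ for the set of associated primes and $\ann(M)$ for the annihilator.

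Let $B(r)$ be the closed Euclidean ball of radius $r$ about $0$. For nonempty $E\subset\RR^d$ put
\[
   E^t=\{y:\dist(y,E)\le t\},\qquad h_E(v)=\sup_{y\in E}v\cdot y.
\]
Thus $E$ lies in a translate of $H_v=\{y:v\cdot y\le0\}$ exactly when $h_E(v)<\infty$. The word \emph{half-space} will mean any translate of some $H_v$ with $\|v\|=1$, and $v$ is its \emph{normal}.

Each module comes with a fixed finite list of generators $m_j$; for a free module we use the standard basis. Let $M(E)$ be the subgroup generated by the elements $u^nm_j$ with $n\in E\cap\zd$. For an additive map $x$ from $M$ to $\TT$ or to $\CC$, put
\[
   \|x\|_E=\sup\{|x(u^nm_j)|:n\in E\cap\zd,\ \text{all }j\},
\]
where on $\TT$ the absolute value is the distance to $0$. The sets $\{x:\|x\|_{B(s)}\le\eps\}$ form a neighborhood base at $0$ in $X_M$. Hence $\aM$ is expansive along $F$ if and only if there are $t,\eps>0$ such that $x=0$ is the only point of $X_M$ with $\|x\|_{F^t}\le\eps$.

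\begin{definition}
The module $M$ is \emph{Liouville along} $F$ if there is a $t>0$ such that $w=0$ is the only additive map $w\colon M\to\CC$ with $\|w\|_{F^t}<\infty$.
\end{definition}

A change of generators affects only $t$ and $\eps$. Neither property changes if $F$ is translated or replaced by its closure.

For an ideal $\mathfrak a$ let $\V(\mathfrak a)$ be its zero set in $(\CC^\times)^d$, and put $\log|z|=(\log|z_1|,\dots,\log|z_d|)$. The \emph{amoeba} of $M$ is the closed set
\[
   \A(M)=\log|\V(\ann M)|=\bigcup_{\fp\in\asc(M)}\log|\V(\fp)|.
\]
The action $\aM$ is expansive if and only if $0\notin\A(M)$ \cite[Theorem 3.1]{ELMW}. Let $\N(\aM)$ be the set of unit vectors $v$ for which $H_v$ is nonexpansive. Let $\Nn(\aM)$ be the set of those for which $M$ is not Noetherian over $R_{H_v}=\ZZ[u^n:n\in H_v]$. Both sets are compact \cite[\S2 and Remark 6.2]{ELMW}. The theorem we are extending can be stated as follows.

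\begin{theorem}[{\cite[Theorem 4.9]{ELMW}}]\label{thm:ELMW}
A unit vector $v$ lies in $\N(\aM)$ if and only if $v\in\Nn(\aM)$ or $[0,\infty)v$ meets $\A(M)$. Moreover $\N(\aM)$ is the union of the sets $\N(\alpha_{\rd/\fp})$ over $\fp\in\asc(M)$.
\end{theorem}

So if $\aM$ is expansive, then $F$ passes the half-space test exactly when $h_F=\infty$ on $\Nn(\aM)\cup\A(M)$. When $F$ is closed and convex and contains $0$, we put
\[
   F_r=F\cap B(r),\qquad \lambda_F(r)=\inf_{v\in\A(M)}h_{F_r}(v)\in[0,\infty].
\]

\begin{lemma}\label{lem:half}
Let $H$ be a half-space with normal $v$. If $v\in\Nn(\aM)$, then $M(H)\ne M$. If $v\notin\Nn(\aM)$, then $M(H)=M$, and $\ann(M)$ contains a polynomial $1-\sum c_nu^n$ in which every exponent in the sum satisfies $v\cdot n<0$.
\end{lemma}

\begin{proof}
If $M(H)=M$, then suitable translates of the $m_j$ generate $M$ over $R_{H_v}$, so $v\notin\Nn(\aM)$ by \cite[Lemma 4.3]{ELMW}. If $v\notin\Nn(\aM)$, the polynomial is supplied by \cite[Lemma 4.4]{ELMW}. It expresses $u^km_j$ through elements $u^{k+n}m_j$ whose exponents are lower in the direction $v$ by a fixed amount. Iterating gives $u^km_j\in M(H)$.
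\end{proof}

\section{Reduction to prime ideals}\label{sec:primes}

In this section $F$ is an arbitrary nonempty subset of $\RR^d$. We call $M$ \emph{good} if $\aM$ is expansive along $F$. Everything below holds equally, with the same proof, if good is taken to mean Liouville along $F$.

\begin{lemma}\label{lem:exact}
Let $M'$ be a submodule of $M$. If $M$ is good, then so is $M/M'$. If $M'$ and $M/M'$ are good, then so is $M$.
\end{lemma}

\begin{proof}
Choose generators for $M$ that include generators for $M'$, and use their images for $M/M'$. Pulling back a map from $M/M'$ to $M$ preserves $\|\cdot\|_{F^t}$, which proves the first claim. For the second, suppose that $\|x\|_{F^t}$ is small enough, with $t$ large. Then $x$ vanishes on $M'$, so it factors through $M/M'$, and so it is zero.
\end{proof}

\begin{theorem}\label{thm:primes}
The following are equivalent.
\begin{enumerate}
\item $M$ is good.
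\item $\rd/\fp$ is good for every prime $\fp\supset\ann(M)$.
\item $\rd/\fp$ is good for every $\fp\in\asc(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every prime containing $\ann(M)$ contains an associated prime, so (2) and (3) are equivalent by Lemma \ref{lem:exact}. The module $M$ has a finite filtration with quotients $\rd/\fp$, $\fp\supset\ann(M)$, so the same lemma shows that (2) implies (1).

Suppose that (1) holds and (2) fails. Let $\fp$ be maximal among the primes for which (2) fails. By Nakayama's lemma $M_\fp/\fp M_\fp\ne0$. Taking a nonzero linear functional on this vector space and clearing denominators, we obtain a nonzero homomorphism $M\to\rd/\fp$. Its image is $\mathfrak a/\fp$ for an ideal $\mathfrak a\supsetneq\fp$, and is good because it is a quotient of $M$. By maximality of $\fp$ and the implication already proved, $\rd/\mathfrak a$ is good. Hence $\rd/\fp$ is good, a contradiction.
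\end{proof}

In particular, expansiveness along any set passes to quotients of an algebraic action by closed invariant subgroups, since $\asc(M')\subset\asc(M)$. For half-spaces this is \cite[Proposition 4.11]{ELMW}, where it is deduced from Theorem \ref{thm:ELMW}.

\section{Characterization of expansive convex sets}\label{sec:char}

Let $\pi\colon L=\rd^q\to M$ send the basis vectors $e_j$ to the generators $m_j$. Let $K=\ker\pi$, with generators $k_1,\dots,k_p$. There is a $t$ such that
\begin{equation}\label{eq:KL}
   K(E)\subset K\cap L(E^t)\quad\text{for all }E.
\end{equation}
The main algebraic difficulty is to reverse this inclusion, with one thickening that works for all convex sets. We begin with half-spaces. The proof constructs a universal Gr\"obner basis by the compactness argument of \cite{Si}; compare \cite[Proposition 6.6]{ELMW}.

\begin{lemma}\label{lem:groebner}
There is a $t$ such that $K\cap L(H)\subset K(H^t)$ for every half-space $H$.
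\end{lemma}

\begin{proof}
After inverting some variables, which can be done in only $2^d$ ways, we may assume that the normal $v$ has nonnegative entries. Put $K^+=K\cap\ZZ[u_1,\dots,u_d]^q$.

A \emph{term order} is a total order on the monomials $u^ne_j$, $n\ge0$, that is preserved by multiplication by each $u_i$ and satisfies $\mu\prec u_i\mu$. Term orders are well-orders. They form a compact space, in which a basic open set prescribes finitely many comparisons.

Given $\prec$, choose a finite set $\mathcal G\subset K^+$ whose leading terms generate the module spanned by all leading terms of $K^+$. Call a nonzero term $a\mu$ \emph{reducible} if it is the leading term of an integer combination of elements $u^ng$, with $n\ge0$ and $g\in\mathcal G$, each having leading monomial $\mu$. Then the $\prec$-leading term of each nonzero element of $K^+$ is reducible.

Let $\prec'$ be a term order giving each member of $\mathcal G$ the same leading term as $\prec$ does. Starting from $k\in K^+$, repeatedly cancel the $\prec'$-largest reducible term by subtracting such a combination. The monomial being cancelled strictly decreases, so the process stops. What remains lies in $K^+$ and has no reducible term, so it is zero. Thus $k$ is an integer combination of elements $u^ng$, none of which involves a monomial $\prec'$-larger than the leading monomial of $k$. The orders $\prec'$ form a neighborhood of $\prec$. By compactness, one finite set $\mathcal G$ has this last property for all term orders.

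Now let $k\in K\cap L(H)$. Translating both $k$ and $H$, assume that $k\in K^+$. Choose a term order that first compares the numbers $v\cdot n$. Then $k$ is an integer combination of elements $u^ng\in L(H)$ with $g\in\mathcal G$. Expressing each of the finitely many $g$ in terms of $k_1,\dots,k_p$ shows that $u^ng\in K(H^t)$, with $t$ independent of $H$ and $k$.
\end{proof}

Next we glue half-spaces together, one coordinate of the normal vector at a time. A \emph{$\kappa$-box} is a subset of $[-1,1]^d$ that is a product, in some order, of $\kappa$ closed intervals and $d-\kappa$ points. For a set $C$ of vectors and a function $\phi$ on $C$, put
\[
   Q(C,\phi)=\{y\in\RR^d:v\cdot y\le\phi(v)\text{ for all }v\in C\}.
\]

\begin{lemma}\label{lem:glue}
For each $M$ and each $0\le\kappa\le d$ there is a number $t_\kappa(M)\ge0$ such that
\[
   \bigcap_{v\in C}M\bigl(Q(\{v\},\phi)\bigr)\subset M\bigl(Q(C,\phi+t_\kappa(M))\bigr)
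\]
for every $\kappa$-box $C$ and every continuous convex function $\phi$ on $C$.
\end{lemma}

\begin{proof}
We use induction on $\kappa$, for all modules at once. The case $\kappa=0$ is trivial. Let $t$ satisfy \eqref{eq:KL} and Lemma \ref{lem:groebner}, and put $\tau=t\sqrt d$. Thickening by $t$ takes $Q(C,\phi)$ into $Q(C,\phi+\tau)$.

Let $[a,b]$ be one of the interval factors of $C$. For $I\subset[a,b]$, let $C_I$ be the part of $C$ where this coordinate lies in $I$, and write $C_s$ for $C_{\{s\}}$.

Let $m$ lie in the intersection. By induction, for each $s$ the element $m$ has a preimage in $L(Q(C_s,\phi+t_{\kappa-1}(M)))$. This preimage has finite support and $\phi$ is uniformly continuous. So it lies in $L(Q(C_I,\phi+t'))$ for some neighborhood $I$ of $s$, where $t'=t_{\kappa-1}(M)+1$. By compactness there are $a=s_0<\dots<s_N=b$ and elements
\[
   c_i\in L\bigl(Q(C_{I_i},\phi+t')\bigr),\qquad I_i=[s_{i-1},s_i],\qquad \pi(c_i)=m.
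\]

Let $1\le i<N$. For every $v\in C_{s_i}$ the difference $c_i-c_{i+1}$ lies in $K\cap L(Q(\{v\},\phi+t'))$, and hence in $K(Q(\{v\},\phi+t'+\tau))$. This follows from Lemma \ref{lem:groebner} if $v\ne0$, and is trivial if $v=0$. Let $\partial\colon L'=\rd^p\to K$ send the basis to $k_1,\dots,k_p$. The induction hypothesis, applied to $K$, gives
\[
   c_i-c_{i+1}=\partial b_i,\qquad b_i\in L'\bigl(Q(C_{s_i},\phi+t'')\bigr),
\]
where $t''=t'+\tau+t_{\kappa-1}(K)$. Put $\beta_i=b_1+\dots+b_{i-1}$, so that $c_i=c_1-\partial\beta_i$ for $1\le i\le N$. Write $\beta_i(n)\in\ZZ^p$ for the coefficient of $u^n$ in $\beta_i$.

For $n\in\zd$ let
\[
   U_n=\{s\in[a,b]:v\cdot n>\phi(v)+t''\text{ for some }v\in C_s\}.
\]
Since $\phi$ is convex, $U_n$ is the projection of a convex set, and so is an interval. The indices $i$ for which $I_i$ meets $U_n$ are therefore consecutive. If $I_i$ and $I_{i+1}$ both meet $U_n$, then $s_i\in U_n$, so $b_i(n)=0$. Hence $\beta_i(n)$ takes the same value for all $i$ such that $I_i$ meets $U_n$. Call this value $\beta(n)$, and put $\beta(n)=0$ if $U_n$ is empty.

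This defines an element $\beta\in L'$, and by construction $\beta_i-\beta\in L'(Q(C_{I_i},\phi+t''))$. The element
\[
   c=c_1-\partial\beta=c_i+\partial(\beta_i-\beta)
\]
satisfies $\pi(c)=m$, and lies in $L(Q(C_{I_i},\phi+t''+\tau))$ for every $i$. So it lies in $L(Q(C,\phi+t''+\tau))$, and we may take $t_\kappa(M)=t''+\tau$.
\end{proof}

\begin{theorem}\label{thm:helly}
There is a $t$, depending only on $M$ and the chosen generators, with the following properties.
\begin{enumerate}
\item Let $P$ be a nonempty compact convex set. If $m\in M(H)$ for every half-space $H\supset P$, then $m\in M(P^t)$.
\item $K\cap L(F)\subset K(F^t)$ for every nonempty convex set $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Lemma \ref{lem:glue} with $C=[-1,1]^d$ and $\phi=h_P$. Since $C$ contains the unit sphere, $Q(C,h_P+t)\subset P^t$.

For (2), let $0\ne k\in K\cap L(F)$, and let $P\subset F$ be the convex hull of its support. Let $t_0$ be as in Lemma \ref{lem:groebner}. Every half-space containing $P^{t_0}$ has the form $H^{t_0}$ with $H\supset P$, and $k\in K(H^{t_0})$. Now apply (1) to the module $K$ and the set $P^{t_0}$.
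\end{proof}

\begin{corollary}\label{cor:span}
Let $t$ be as in Theorem \ref{thm:helly}. For a nonempty compact convex set $P$ put $\widehat P=Q(\Nn(\aM),h_P)$. Then $M(\widehat P)\subset M(P^t)$. If $F$ is convex and $h_F=\infty$ on $\Nn(\aM)$, then $M(F^t)=M$.
\end{corollary}

\begin{proof}
Let $H\supset P$ be a half-space. If its normal lies in $\Nn(\aM)$ then $\widehat P\subset H$, and otherwise $M(H)=M$ by Lemma \ref{lem:half}. In both cases $M(\widehat P)\subset M(H)$, so the first claim follows from Theorem \ref{thm:helly}(1).

Now let $n\in\zd$. For each $v\in\Nn(\aM)$ there is a $y\in F$ with $v\cdot y>v\cdot n$. By compactness finitely many such $y$ suffice for all $v$. So $n\in\widehat P$ for some polytope $P\subset F$, and $u^nm_j\in M(F^t)$ for every $j$.
\end{proof}

In dual terms, the coordinates of a point of $X_M$ on $P^t$ determine its coordinates on all of $\widehat P$, whatever the size and shape of $P$. We can now prove the characterization.

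\begin{theorem}\label{thm:main}
Let $M$ be a Noetherian $\rd$-module and $F$ a nonempty convex subset of $\RR^d$. The following are equivalent.
\begin{enumerate}
\item $\aM$ is expansive along $F$.
\item $\alpha_{\rd/\fp}$ is expansive along $F$ for every $\fp\in\asc(M)$.
\item For every $\fp\in\asc(M)$, we have $h_F=\infty$ on $\Nn(\alpha_{\rd/\fp})$, and $\rd/\fp$ is Liouville along $F$.
\item $h_F=\infty$ on $\Nn(\aM)$, and $M$ is Liouville along $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:primes} gives (1)$\Leftrightarrow$(2). We prove (1)$\Leftrightarrow$(4). Applied to each $\rd/\fp$, this also gives (2)$\Leftrightarrow$(3).

Suppose that (4) fails, and let $t,\eps>0$. If $h_F(v)<\infty$ for some $v\in\Nn(\aM)$, then $F^t$ lies in a half-space $H$ with $M(H)\ne M$. So there is a nonzero $x\in X_M$ with $\|x\|_{F^t}=0$. If $M$ is not Liouville along $F$, there is a nonzero $w\colon M\to\CC$ with $\|w\|_{F^t}<\infty$. Passing to its real or imaginary part, assume that $w$ is real. For small $\eta>0$ the point $x=\eta w\bmod1$ is nonzero and has $\|x\|_{F^t}\le\eps$. In either case (1) fails.

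Conversely, assume (4). Choose $t$ large enough for \eqref{eq:KL}, for Theorem \ref{thm:helly}, and for the Liouville property. Then $M(F^t)=M$ by Corollary \ref{cor:span}. Choose $0<\eps<1/2$ with $\eps\|k_i\|_1<1$ for all $i$, where $\|\cdot\|_1$ is the sum of the absolute values of the coefficients.

Let $x\in X_M$ satisfy $\|x\|_{F^{3t}}\le\eps$. Define an additive map $\tilde x\colon L(F^{3t})\to\RR$ by sending $u^ne_j$ to the representative of $x(u^nm_j)$ in $[-\eps,\eps]$. If $n\in F^{2t}$, then $\tilde x(u^nk_i)$ is an integer of absolute value less than $1$. Hence $\tilde x$ vanishes on $K(F^{2t})$, which contains $K\cap L(F^t)$ by Theorem \ref{thm:helly}(2).

The restriction of $\tilde x$ to $L(F^t)$ therefore descends to a map $w\colon M=M(F^t)\to\RR$. It satisfies $\|w\|_{F^t}\le\eps$ and $x=w\bmod1$. The Liouville property gives $w=0$, so $x=0$.
\end{proof}

\begin{remark}
The additive maps $\rd/\fp\to\CC$ are the complex sequences on $\zd$ that satisfy the recurrences given by $\fp$. Each $z\in\V(\fp)$ gives the solution $n\mapsto z^n$, which is bounded on every $F^t$ exactly when $h_F(\log|z|)<\infty$. For $F=H_v$ this says that $\log|z|\in[0,\infty)v$, which is the condition in Theorem \ref{thm:ELMW}. For general convex sets single exponentials do not suffice, as we shall now see.
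\end{remark}

\section{Examples}\label{sec:examples}

Put $S=\CC[u_1^{\pm1},\dots,u_d^{\pm1}]$. Additive maps $M\to\CC$ are the same as linear functionals on the $S$-module $M\otimes\CC$. The Liouville property, defined using linear functionals, makes sense for any finitely generated $S$-module, and Lemma \ref{lem:exact} holds for such modules with the same proof.

\begin{example}\label{ex:finite}
(\emph{Finite-dimensional groups}.) Suppose that $X_M$ has finite topological dimension, so that $M\otimes\CC$ is a finite-dimensional vector space. This includes all totally disconnected groups. Then $M\otimes\CC$ has a filtration with one-dimensional quotients, on each of which $u^n$ acts as $z^n$ for some $z\in\V(\ann M)$. Such a quotient is Liouville along $F$ if $h_F(\log|z|)=\infty$. By Lemma \ref{lem:exact} and Theorem \ref{thm:main}, every convex set with $h_F=\infty$ on $\Nn(\aM)\cup\A(M)$ is expansive.
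\end{example}

\begin{example}\label{ex:slow}
(\emph{Slowly escaping expansive sets}.) Let $M=R_2/\langle u_1-2,u_2-3\rangle$, so that $X_M$ is a one-dimensional solenoid. Here $\A(M)$ is the single point $v_0=(\log2,\log3)$, and $\Nn(\aM)=\{(-1,0),(0,-1)\}$ by \cite[Example 6.5]{ELMW}. Let $a$ be a unit vector orthogonal to $v_0$. Let $g$ be continuous, concave, increasing, and unbounded on $[0,\infty)$, with $g(0)=0$. The convex set
\[
   F=\{y:a\cdot y\ge0,\ v_0\cdot y\le g(a\cdot y)\}
\]
contains the ray through $-v_0$ and has $h_F(v_0)=\infty$, so it is expansive by Example \ref{ex:finite}. However $\lambda_F(r)\le g(r)$, which can grow as slowly as we please.
\end{example}

The next action is, for $d=3$, the one in \cite[Example 5.8]{ELMW}.

\begin{proposition}\label{prop:counter}
Let $d\ge3$ and $M=\rd/\langle1+u_1+\dots+u_{d-1},\,u_d-2\rangle$. Then $\aM$ is expansive, and there is a closed convex set $F$ containing $0$ such that
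\begin{enumerate}
\item $\aM$ is not expansive along $F$;
\item $F$ lies in no translate of a nonexpansive half-space;
\item $\lambda_F(r)\ge\frac{d-2}2\log r-O(1)$ as $r\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every point of $\A(M)$ has last coordinate $\log2$, so $\aM$ is expansive. Put $k=d-1$, and let $\mu$ be normalized $(k-1)$-dimensional Lebesgue measure on
\[
   \Delta=\{x\in\RR^k:x_1+\dots+x_k=1,\ x_j\ge1/(2k)\text{ for all }j\}.
\]
The function $\phi(y)=\log\int x_1^{y_1}\cdots x_k^{y_k}\,d\mu(x)$ on $\RR^k$ is convex by H\"older's inequality. It is Lipschitz, and $\phi(0)=0$. Define
\[
   F=\{(y,s)\in\RR^k\times\RR:\phi(y)+s\log2\le0\}.
\]

The formula $w(f)=\int f(-x_1,\dots,-x_k,2)\,d\mu(x)$ defines an additive map $M\to\RR$ with $w(1)=1$. We have $|w(u^n)|=\exp(\phi(n_1,\dots,n_k)+n_d\log2)$, which is bounded on each $F^t$. So $M$ is not Liouville along $F$, and (1) follows from Theorem \ref{thm:main}.

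For (3), let $v=\log|z|\in\A(M)$, and put $\sigma=|z_1|+\dots+|z_k|$. Then $\sigma\ge1$, since $z_1+\dots+z_k=-1$. Let $p$ be the probability vector with $p_j=|z_j|/\sigma$. For $\tau>0$ the point $y_\tau=(\tau p,-\phi(\tau p)/\log2)$ lies in $F$ and has norm at most $C\tau$, where $C$ depends only on $d$. Moreover
\[
   v\cdot y_\tau\ge\tau\sum_jp_j\log p_j-\phi(\tau p)
   =-\log\int\exp\Bigl(-\tau\sum_jp_j\log\frac{p_j}{x_j}\Bigr)d\mu(x).
\]
Pinsker's inequality gives $\sum_jp_j\log(p_j/x_j)\ge\frac12\|p-x\|^2$. Comparing with a Gaussian integral over the hyperplane containing $\Delta$, we see that the last integral is $O(\tau^{-(k-1)/2})$, uniformly in $p$. Taking $\tau=r/C$ proves (3).

In particular $h_F=\infty$ on $\A(M)$. Since $u_d-2$ annihilates $M$, every $v\in\Nn(\aM)$ has $v_d\le0$ by \cite[Lemma 4.4]{ELMW}. If $v_d<0$, then $h_F(v)=\infty$ because $F$ contains the negative last coordinate axis. If $v_d=0$, then $h_F(v)=\infty$ because $F$ projects onto $\RR^k$. Now (2) follows from Theorem \ref{thm:ELMW}.
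\end{proof}

\section{Further analysis of the variety condition}\label{sec:variety}

We now show that growth faster than in Proposition \ref{prop:counter}, by a constant factor, forces expansiveness. Throughout this section $F$ is closed and convex and contains $0$. First we show that the Noetherian condition controls the distant part of the amoeba.

\begin{lemma}\label{lem:tail}
Suppose that $h_F=\infty$ on $\Nn(\aM)$. For every $\Lambda>0$ there is an $r_0$ such that $h_{F_{r_0}}(v)\ge\Lambda\|v\|$ for all $v\in\A(M)$ with $\|v\|\ge r_0$.
\end{lemma}

\begin{proof}
By compactness there is an $r$ such that $h_{F_r}>\Lambda$ on a relatively open subset $U$ of the unit sphere containing $\Nn(\aM)$. It suffices to show that all points of $\A(M)$ of large norm have direction in $U$. Otherwise there are $z^{(i)}\in\V(\ann M)$ such that $\log|z^{(i)}|$ tends to infinity, with directions converging to some $v\notin\Nn(\aM)$. The polynomial $1-\sum c_nu^n$ of Lemma \ref{lem:half} vanishes at each $z^{(i)}$. But its values at these points tend to $1$, a contradiction.
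\end{proof}

We use Ohsawa's version, in higher codimension, of the Ohsawa--Takegoshi extension theorem \cite{OT}. For a holomorphic form $\omega$ of top degree, $|\omega|^2$ denotes the positive measure given by $\omega\wedge\bar\omega$.

\begin{theorem}[\cite{Oh}]\label{thm:OT}
Let $Z$ be a Stein manifold and $Y\subset Z$ a closed complex submanifold of codimension $c$. Let $\psi$ be plurisubharmonic on $Z$, and let $s=(s_1,\dots,s_c)$ be holomorphic functions on $Z$ vanishing on $Y$. Let $\eta$ be a holomorphic form of top degree on $Y$ with $\int_Ye^{-\psi}|\eta|^2<\infty$. Then there is a holomorphic form $\omega$ of top degree on $Z$ that equals $\eta\wedge ds_1\wedge\dots\wedge ds_c$ along $Y$ and satisfies
\[
   \int_Ze^{-\psi}(1+\|s\|^2)^{-c-1}|\omega|^2\le C_c\int_Ye^{-\psi}|\eta|^2,
\]
where $C_c$ depends only on $c$.
\end{theorem}

\begin{lemma}\label{lem:extend}
Let $\fq$ be a nonzero prime ideal of $S$. There are $J\in S\smallsetminus\fq$ and $C,t>0$ with the following property. Let $r\ge1$ and $\lambda\in\RR$, and let $P\subset B(r)$ be a nonempty compact convex set with $h_P\ge\lambda$ on $\log|\V(\fq)|$. Then there is a $G\in J+\fq$, supported in $P^t$, with
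\[
   \|G\|_1\le Cr^de^{-\lambda}.
\]
\end{lemma}

\begin{proof}
Let $c$ be the codimension of $\V(\fq)$. By the Jacobian criterion at a smooth point, after renumbering the variables there are $s_1,\dots,s_c\in\fq$ such that
\[
   J=\det\bigl(u_i\,\partial s_j/\partial u_i\bigr)_{1\le i,j\le c}\notin\fq.
\]
The set $Z=\{z\in(\CC^\times)^d:J(z)\ne0\}$ is Stein. In $Z$ the equations $s_1=\dots=s_c=0$ define a closed submanifold of codimension $c$, and $Y=\V(\fq)\cap Z$ is one of its components. The projection of $Y$ to the last $d-c$ coordinates is locally biholomorphic. Being algebraic, it has fibers of bounded cardinality.

Write $z_j=e^{v_j+i\theta_j}$, and put
\[
   \psi=2h_P(v)+2\|v\|,\qquad
   \eta=\frac{dz_{c+1}}{z_{c+1}}\wedge\dots\wedge\frac{dz_d}{z_d}.
\]
The function $\psi$ is convex in $v$, hence plurisubharmonic. Below, the constants $C_i$ and $t$ depend only on $\fq$ and the $s_j$. Integrating by means of the projection gives
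\[
   \int_Ye^{-\psi}|\eta|^2\le C_1e^{-2\lambda}\int_{\RR^{d-c}}e^{-2\|v'\|}\,dv'\le C_2e^{-2\lambda}.
\]
Theorem \ref{thm:OT} provides a form $\omega=G\,\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_d}{z_d}$ on $Z$. After a change of sign if necessary, $G=J$ on $Y$. The $s_j$ grow at most exponentially in $\|v\|$, and $h_{P^t}(v)=h_P(v)+t\|v\|$. So for a suitable $t$,
\[
   \int|G|^2e^{-2h_{P^t}(v)}\,dv\,d\theta\le C_3e^{-2\lambda}.
\]
In particular $G$ is locally square integrable on $(\CC^\times)^d$, and so extends holomorphically across the hypersurface $J=0$. Let $\sum G_nz^n$ be its Laurent series. Parseval's identity gives
\[
   \sum_{n\in\zd}|G_n|^2\int_{\RR^d}e^{2n\cdot v-2h_{P^t}(v)}\,dv\le C_4e^{-2\lambda}.
\]

If $n\notin P^t$, then the exponent is positive on an open cone, so the integral diverges and $G_n=0$. Thus $G$ is a Laurent polynomial supported in $P^t$. Since $Y$ is Zariski dense in $\V(\fq)$, we have $G-J\in\fq$.

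If $n\in P^t$, then $h_{P^t}(v)-n\cdot v\le2(r+t)\|v\|$, so the integral is at least $r^{-d}/C_5$. There are at most $C_6r^d$ lattice points in $P^t$. The Cauchy--Schwarz inequality now gives $\|G\|_1^2\le C_4C_5C_6\,r^{2d}e^{-2\lambda}$.
\end{proof}

\begin{theorem}\label{thm:log}
Let $M$ be a Noetherian $\rd$-module and $F$ a closed convex set containing $0$. Suppose that $h_F=\infty$ on $\Nn(\aM)$ and that
\[
   \limsup_{r\to\infty}\frac{\lambda_F(r)}{\log r}>d.
\]
Then $\aM$ is expansive along $F$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} we must show that $M\otimes\CC$ is Liouville along $F$. Using a prime filtration, it is enough to prove this for $S/\fq$, for each prime $\fq$ of $S$ containing $\ann(M)$. Suppose that it fails, and let $\fq$ be maximal among the primes for which it does. Then $\log|\V(\fq)|\subset\A(M)$. The hypothesis implies that $0\notin\A(M)$, so $\fq\ne0$.

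Take $J$ and $t$ from Lemma \ref{lem:extend}. The module $S/(\fq+\langle J\rangle)$ is filtered by quotients involving primes strictly larger than $\fq$, so it is Liouville along $F$. Increase $t$ so that it also serves for this property. Let $w$ be a linear functional on $S/\fq$ with $\|w\|_{F^t}<\infty$. We show that $w=0$, which is a contradiction.

Fix $n\in\zd$, and choose $0<\delta<1$ with $(1-\delta)\limsup\lambda_F(r)/\log r>d$. By Lemma \ref{lem:tail} there is an $r_0$ such that
\[
   |v\cdot n|\le\delta\,h_{F_r}(v)+r_0\|n\|\qquad\text{for all }r\ge r_0\text{ and }v\in\A(M).
\]
Hence $P=F_r-n$ lies in $B(r+\|n\|)$ and satisfies $h_P\ge(1-\delta)\lambda_F(r)-r_0\|n\|$ on $\A(M)$. Let $G$ be given by Lemma \ref{lem:extend} for this $P$. Then $u^nG$ is supported in $F^t$, and so
\[
   |w(u^nJ)|=|w(u^nG)|\le C'r^de^{-(1-\delta)\lambda_F(r)}\,\|w\|_{F^t}
\]
for all large $r$, with $C'$ independent of $r$. The right side tends to $0$ along a sequence of values of $r$. Thus $w(u^nJ)=0$ for all $n$, so $w$ factors through $S/(\fq+\langle J\rangle)$. Therefore $w=0$.
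\end{proof}

\begin{remark}
By Proposition \ref{prop:counter}, when $d\ge3$ the number $d$ in Theorem \ref{thm:log} cannot be replaced by any number less than $(d-2)/2$. We do not know the least admissible value. Example \ref{ex:slow} shows that slow growth of $\lambda_F$, provided it is unbounded, does not force nonexpansiveness.
\end{remark}

\section{Convex sets governed by half-spaces}\label{sec:tame}

The \emph{barrier cone} of $F$ is $\{v:h_F(v)<\infty\}$. It is closed when $F$ is a convex cone or a polyhedron, so part (a) below includes half-spaces and subspaces.

\begin{theorem}\label{thm:tame}
Let $\aM$ be an expansive algebraic $\zd$-action and $F$ a nonempty convex set. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] the barrier cone of $F$ is closed;
\item[(b)] $F$ is semialgebraic;
\item[(c)] $X_M$ is finite-dimensional;
\item[(d)] $d\le2$.
\end{enumerate}
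Then $\aM$ is expansive along $F$ if and only if $F$ lies in no translate of a nonexpansive half-space.
\end{theorem}

For (b) we need an inequality of \L ojasiewicz type that is uniform along the tentacles of the amoeba. We obtain it from the field $\KK$ of logarithmic-exponential series of van den Dries, Macintyre, and Marker \cite{DMM1,DMM2}. This is an ordered subfield of the Hahn series field $\RR[[\mathfrak M]]$, where $\mathfrak M\subset\KK$ is a divisible ordered group of monomials. It contains $\RR$ and a monomial $\xi>\RR$. We use three of its properties.
\begin{enumerate}
\item[(K1)] With its exponential function, $\KK$ is an elementary extension of the ordered exponential field $\RR$.
\item[(K2)] Every truncation of a series in $\KK$ lies in $\KK$.
\item[(K3)] The logarithm of a monomial involves only monomials greater than $1$. For infinitesimal $\delta$, the element $\log(1+\delta)$ is given by the usual power series.
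\end{enumerate}

\begin{lemma}\label{lem:semialg}
Let $F$ be closed, convex, and semialgebraic, with $0\in F$. If $h_F=\infty$ on $\Nn(\aM)\cup\A(M)$, then $\lambda_F(r)\ge(d+1)\log r$ for an unbounded set of $r$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the ring of $f\in\KK$ with $|f|\le\xi^\eps$ for every real $\eps>0$. Its maximal ideal $\mathfrak o$ consists of those $f$ with $|f|\le\xi^{-\eps}$ for some real $\eps>0$. Let $\mathfrak M_0$ be the group of monomials that are units in $\mathcal O$, and put $\Bbbk=\KK\cap\RR[[\mathfrak M_0]]$.

The field $\Bbbk$ is real closed, being the intersection of two real closed subfields of $\RR[[\mathfrak M]]$. By (K2) we have $\mathcal O=\Bbbk\oplus\mathfrak o$. If $\mathfrak n\in\mathfrak M_0\cup\{\xi\}$, then $\log\mathfrak n\in\mathcal O$, and so $\log\mathfrak n\in\Bbbk$ by (K3). Every positive element of $\Bbbk$ has the form $a\mathfrak n(1+\delta)$, with $a>0$ real, $\mathfrak n\in\mathfrak M_0$, and $\delta\in\Bbbk$ infinitesimal. By (K3) its logarithm lies in $\Bbbk$.

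Interpret $F$ and $V=\V(\ann M)$ over $\KK$, regarding $V$ as a semialgebraic subset of real $2d$-space. By (K1) it suffices to prove the following: for each $z\in V$, with $v=\log|z|$, there is a $y\in F$ with $\|y\|\le\xi$ and $v\cdot y\ge(d+1)\log\xi$. Indeed, a first-order property of the infinitely large element $\xi$ must hold for an unbounded set of real numbers.

Suppose first that $\|v\|\ge\eps\log\xi$ for some real $\eps>0$. Lemma \ref{lem:tail} with $\Lambda=(d+1)/\eps$, transferred to $\KK$, provides the required $y$.

Otherwise each $|z_j|$ is a unit in $\mathcal O$. Applying the ring homomorphism $\mathcal O\to\Bbbk$ to the real and imaginary parts of $z$ gives a point $z'\in V$ with coordinates in $\Bbbk[i]$. Then $v'=\log|z'|$ lies in $\Bbbk^d$. Since $|z_j|^2/|z'_j|^2\in1+\mathfrak o$, we have $v-v'\in\mathfrak o^d$.

By the hypothesis and (K1), there is a $y\in F$ over $\KK$ with $v'\cdot y>(d+1)\log\xi+1$. This is a semialgebraic condition on $y$ with parameters in $\Bbbk$, so by the Tarski--Seidenberg principle we may take $y\in\Bbbk^d$. Then $\|y\|\le\xi$, and $(v-v')\cdot y\in\mathfrak o$ is infinitesimal. Hence $v\cdot y\ge(d+1)\log\xi$.
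\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
Necessity is clear. For sufficiency we may assume that $F$ is closed and contains $0$. By Theorem \ref{thm:ELMW}, $h_F=\infty$ on $\Nn(\aM)\cup\A(M)$.

(a) Let $D$ be the barrier cone. Its polar cone $D^\circ$ is the recession cone of $F$ \cite[Corollary 14.2.1]{Ro}, so $D^\circ\subset F$. Hence
\[
   h_{F_r}(v)\ge r\,h_{D^\circ\cap B(1)}(v)=r\dist(v,D).
\]
The closed cone $D$ misses the compact set $\N(\aM)$. The amoeba lies in the cone over $\N(\aM)$ and is bounded away from $0$. So $\dist(v,D)$ is bounded below by a positive constant on $\A(M)$. Thus $\lambda_F$ grows at least linearly, and Theorem \ref{thm:log} applies.

(b) Combine Lemma \ref{lem:semialg} with Theorem \ref{thm:log}.

(c) This is Example \ref{ex:finite}.

(d) By Theorem \ref{thm:primes} it suffices to treat $\alpha_{\rd/\fp}$ for $\fp\in\asc(M)$. This action is expansive, and $F$ passes the half-space test for it. If $\fp$ is principal, then every half-space is nonexpansive \cite[Proposition 5.5]{ELMW}, so $F=\RR^d$ and there is nothing to prove. Otherwise $\fp$ has height at least $2$. Since $d\le2$, the space $(\rd/\fp)\otimes\QQ$ is then finite-dimensional, and (c) applies.
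\end{proof}

Proposition \ref{prop:counter} shows that the bound $d\le2$ in (d) is sharp, and that the hypotheses (a)--(d) cannot simply be omitted.

\end{document}
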